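# Generalized IBP reduction for all 2-loop topologies

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct the differential operators of the generalized IBP reduction for 2-loop diagrams with any number of lines and any external momenta. The masses are arbitrary outside an exceptional hypersurface. The partial operators have order at most five, and follow by explicit formulas from one first-order identity that does not involve the exponents. The Bernstein polynomials are expressed through ranks of Gram matrices, and are proved to be minimal when these matrices are non-degenerate. For the sunset, the operators are written out with the exact dependence on all three masses and the momentum.

## Introduction

Most multiloop calculations rely on integration-by-parts (IBP) identities [1]. Their generalization in ref. [2] uses Bernstein's theorem [3] to raise the powers of the polynomials in a parametric integrand until it can be integrated numerically. The necessary operator was found in [2] for one-loop diagrams and applied in [4].

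At two loops, ref. [5] gave examples involving the kinematic polynomial alone. Radionov and Tkachov [6, 7] brought partial operators into the problem and found by computer the first examples with both polynomials. The operators printed there are for the sunset, with at most one symbolic kinematic parameter, and more complex topologies are posed in [6] as the next problem. General theory shows that the Bernstein polynomial can be chosen as a product of linear factors [8] and gives algorithms for individual cases [9]. We know of no earlier result for 2-loop diagrams as a class.

The construction below covers all 2-loop topologies at once and determines their Bernstein polynomials. It is not a closed formula in every respect, since one ingredient, a vector field, must in general be found from a linear system. We prove that this field exists for non-exceptional masses.

## On where the difficulty lies

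A search by undetermined coefficients looks for the order of the operator, its Bernstein polynomial and its dependence on the masses simultaneously. These questions can be separated.

1) When the Feynman parameters sum to one, the topological polynomial of any 2-loop diagram vanishes on a smooth cylinder over a conic.

2) A first-order identity, which takes care of the thresholds, reduces the problem to this cylinder.

3) On the cylinder, the kinematic polynomial is independent of the masses and is essentially the square of one vector.

Several ingredients are borrowed. Sums of parameters along chains of lines are the branch variables of [10]. Quadric fibrations of 2-loop hypersurfaces are studied in [11]. Vector fields tangent to a graph hypersurface generate IBP relations in [12]. Euler fields are a classical tool for Bernstein polynomials, and the shift of the roots by $1/2$ for each added square is familiar from [13].

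## The two polynomials

An irreducible 2-loop diagram that does not factorize into one-loop diagrams consists of three chains of lines joining two vertices. Let there be $n$ lines in all. A line $e$ of chain $i$ has mass $m_e$, Feynman parameter $x_e$ and momentum $\ell_i+p_e$, where $\ell_1+\ell_2+\ell_3=0$. As in [6], $\sum x_e=1$. Put $a_i=\sum_{e\in i}x_e$ and $V_i=\sum_{e\in i}x_ep_e$. The polynomials, called $P_0,P_1$ in [6], are

$$
\begin{aligned}
U&=a_1a_2+a_2a_3+a_3a_1,\\
F&=U\sum_e x_e(m_e^2-p_e^2)+a_1(V_2-V_3)^2+a_2(V_3-V_1)^2+a_3(V_1-V_2)^2 .
\end{aligned}\tag{1}
$$

Choose a reference line in each chain, with $p_e=\bar p_i$, and put $p=\bar p_1+\bar p_2+\bar p_3$. As coordinates we use the $a_i$, with $\sum a_i=1$, and the parameters $x_1,\dots,x_{n-3}$ of the other lines. Then $V_i=a_i\bar p_i+v_i$, where $v_i$ is linear in the non-reference parameters of chain $i$. Its range $W_i$ is the complex span of the momenta entering the inner vertices of that chain.

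Let $W=W_1+W_2+W_3$, and let $\hat W_i$ be the sum of the two $W_j$ with $j\ne i$. Denote by

$$r,\qquad r_i,\qquad r_i'$$

the ranks of the scalar product on $W\times W$, $\hat W_i\times\hat W_i$ and $\hat W_i\times W$ respectively.

We call the momenta *regular* if the scalar product is non-degenerate on $W$ and on each $\hat W_i$ (the zero space counts as non-degenerate). In that case $p_\perp$ denotes the component of $p$ orthogonal to $W$.

## The main problem

Put $\Phi=U^{\mu_0}F^{\mu_1}$ and $\sigma=\mu_0+\mu_1$. One needs partial operators $D_0,D_1$ and a complete operator $D$, with coefficients polynomial in $x$ and $\mu$, such that

$$
D_0\Phi=b_0(\mu)\frac{\Phi}{U},\qquad D_1\Phi=b_1(\mu)\frac{\Phi}{F},\qquad D\Phi=b(\mu)\frac{\Phi}{UF}. \tag{2}
$$

We reduce this to finding a polynomial vector field $\xi$ and polynomials $\alpha,\gamma$ with

$$
\xi(U)=\alpha U,\qquad \xi(F)=U+\gamma F. \tag{3}
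$$

These equations are linear, of first order, and free of $\mu$.

For regular momenta define $B_i(\sigma)$ by

$$
\begin{array}{c|c|c}
 & p_\perp^2\ne0 & p_\perp^2=0\\ \hline
r_i=r & 2\sigma+r+1 & 2\sigma+r\\
r_i<r & (2\sigma+r_i+1)(2\sigma+r_i+2) & (2\sigma+r)(2\sigma+r_i+1)(2\sigma+r_i+2)
\end{array}\tag{4}
$$

For all other momenta put

$$
B_i=(2\sigma+r)(2\sigma+r_i+2)(2\sigma+r_i'+1)(2\sigma+r_i'+2). \tag{5}
$$

Let $B$ be the least common multiple of $B_1,B_2,B_3$.

**Theorem.** *Take any diagram (1), with any masses and external momenta.*

*(a) After the shift $m_e^2\to m_e^2+\tau$ of all the masses, eq. (3) is solvable for all but finitely many $\tau\in\mathbb C$. The masses for which it is not solvable lie on an algebraic hypersurface.*

*(b) Any solution of (3) yields operators (2) with*

$$
b_0=\mu_0B(\sigma),\qquad b_1=\mu_1B(\sigma),\qquad b=\mu_0\mu_1\operatorname*{lcm}_{i}\big[B_i(\sigma)B_i(\sigma-1)\big]. \tag{6}
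$$

*The order of $D_0$ and $D_1$ is at most $1+\max_i\deg B_i$. Hence it is at most five, and at most four for regular momenta.*

*(c) Suppose that (3) is solvable, the momenta are regular, and $U$ does not divide $F$. Then in any identities (2), of any order, $b_0,b_1,b$ are multiples of the respective polynomials (6).*

Part (a) covers equal masses, up to finitely many values. It also covers arbitrary $m_e^2-i\varepsilon$ with small $\varepsilon\ne0$. We prove (b) first, starting with the operators, and then (a) and (c).

## The level of operators

Besides $\partial_j=\partial/\partial x_j$ at fixed $a$, for $1\le j\le n-3$, we use a rotation and a dilation about the centre of the conic:

$$
\partial_0=(a_2-a_3)\partial_{a_1}+(a_3-a_1)\partial_{a_2}+(a_1-a_2)\partial_{a_3},\qquad N=\tfrac12\sum_i(1-3a_i)\partial_{a_i}.
$$

All these fields preserve $\sum a_i=1$ and commute with each other. They satisfy

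$$
\partial_j(U)=0\quad(0\le j\le n-3),\qquad N(U)=1-3U. \tag{7}
$$

For $k\geq1$, let $I_k$ be the set of polynomials $f(x,\sigma)$ for which there is an operator $[f]$ of order at most $k$ with

$$[f]\,\Phi=\mu_1f\,\Phi/F .$$

This set is an ideal, since one can take $[\sum h_jf_j]=\sum h_j[f_j]$. Our goal is $D_1=[B]$. By (3) and (7), the ideal $I_1$ contains $F$, $\partial_j(F)$ and $U$:

$$
[F]=\mu_1,\qquad[\partial_j(F)]=\partial_j,\qquad[U]=T\equiv\xi-\mu_0\alpha-\mu_1\gamma .
$$

A superscript $+$ will denote the substitution $(\mu_0,\mu_1)\to(\mu_0+1,\mu_1-1)$ in an operator. This substitution preserves $\sigma$, and $T\Phi=\mu_1U^{\mu_0+1}F^{\mu_1-1}$. Therefore

$$
[f]^+T\,\Phi=\mu_1(\mu_1-1)\,fU\,\Phi/F^2. \tag{8}
$$

**Lemma.** *Let $g_0,\dots,g_{n-3}\in I_k$, and let $\lambda,f$ be polynomials in $x,\sigma$ with*

$$
\sum_jg_j\,\partial_j(F)=\lambda F+fU. \tag{9}
$$

*Then $f+\lambda N(F)\in I_k$ and $\sum_j\partial_j(g_j)+\sigma\lambda\in I_{k+1}$. Explicitly,*

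$$
\Big[\sum_j\partial_j(g_j)+\sigma\lambda\Big]=\sum_j\partial_j\circ[g_j]+\lambda\,(N+3\mu_0+3)\circ T-\big[f+\lambda N(F)\big]^+\circ T. \tag{10}
$$

*Proof.* Applying $N$ to (9) gives

$$
f+\lambda N(F)=\sum_j\Big(N(g_j)\,\partial_j(F)+g_j\,\partial_j(N(F))\Big)-N(\lambda)F+\big(3f-N(f)\big)U. \tag{11}
$$

The right side is an explicit combination of elements of $I_k$.

Now apply the three terms on the right of (10) to $\Phi$ and divide by $\mu_1\Phi/F$. By (9), (7) and (8) respectively, the results are

$$
\sum_j\partial_j(g_j)+(\mu_1-1)\Big(\lambda+\frac{fU}{F}\Big),\qquad
(\mu_0+1)\lambda+(\mu_1-1)\frac{\lambda N(F)U}{F},\qquad
-(\mu_1-1)\frac{(f+\lambda N(F))U}{F}.
$$

Their sum is $\sum_j\partial_j(g_j)+\sigma\lambda$. ∎

Since $U\in I_1$, we may work on the cylinder $S=\{U=0\}$ with the function $q=F|_S$. The fields $\partial_0,\dots,\partial_{n-3}$ form a frame on $S$. For $\zeta=\sum g_j\partial_j$, eq. (9) says that $\zeta(q)=\lambda q$. The lemma thus becomes a rule:

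$$
\zeta\text{ has coefficients in }I_k,\quad\zeta(q)=\lambda q\quad\Longrightarrow\quad\operatorname{div}\zeta+\sigma\lambda\in I_{k+1}. \tag{12}
$$

The rule also holds on $S_i=S\cap\{a_i\ne0\}$, where membership in $I_k$ is understood after multiplication by a power of $a_i$. To see this, apply it to $a_i^K\zeta$ with large $K$. The extra term $\zeta(a_i^K)$ in the divergence lies in $I_k$.

We may also change coordinates on $S_i$ and multiply $q$ by an invertible function. Either operation changes $\operatorname{div}\zeta$ or $\lambda$ by a term $\zeta(h)/h$ with $h$ invertible, and this term lies in $I_k$.

## The level of geometry

The three sets $S_i$ cover $S$. By symmetry it suffices to treat $S_3$. There we use $z=-a_2/(a_2+a_3)$, so that

$$
(a_1,a_2,a_3)=\frac{\big(z(1+z),\,-z,\,1+z\big)}{\nu},\qquad\nu=1+z+z^2,\qquad(1+z)\nu\ne0 .
$$

Comparing the coefficients of $V_i\cdot V_j$ with (1) shows that

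$$
q=\frac1\nu\big(V_1-(1+z)V_2+zV_3\big)^2=\frac{a_3^2}{\nu}(X+zY)^2,\qquad X=\frac{v_1-(1+z)v_2}{a_3},\quad Y=p+\frac{v_3}{a_3}.
$$

Drop the invertible prefactor, and absorb the invertible factors in $X$ and $Y$ into the $x_j$. Then $X$ is a linear function of the variables of chains 1 and 2, with range $\hat W_3$. Likewise, $Y$ is an affine function of the variables of chain 3, with range $p+W_3$.

Write $\hat W_3=W^0\oplus R$, where $R$ is the kernel of the scalar product on $\hat W_3$ and $\dim W^0=r_3$. Split $X=X^0+X'$ accordingly. Split $Y=Y^0+Y'$ with $Y^0\in W^0$ and $Y'\perp W^0$. Take the orthonormal components of $u=X^0+zY^0$ as new variables in place of $X^0$. This gives

$$q=u^2+2z\,X'\cdot Y'+z^2Y'^2 .$$

The bilinear part of $X'\cdot Y'$ is the pairing of $R$ with $W_3$, whose rank is $r_3'-r_3$. After a linear change of the components of $X'$ and an affine change of the variables of chain 3, the expression $2X'\cdot Y'$ equals either $\kappa\cdot\eta+\kappa_0$ or $\kappa\cdot\eta$. Here $\kappa,\kappa_0$ are components of $X'$, the variables $\eta$ belong to chain 3, and $\kappa$ and $\eta$ have $r_3'-r_3$ components each.

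In the first case, absorb $\kappa\cdot\eta+zY'^2$ into $\kappa_0$. In the second, let $y$ be the remaining variables of chain 3, write $Y'^2=\eta\cdot L(\eta,y)+G(y)$, and absorb $zL$ into $\kappa$. We arrive at one of two normal forms:

$$
\text{(I)}\quad q=u^2+z\kappa_0,\qquad\qquad\text{(II)}\quad q=u^2+z\,\kappa\cdot\eta+z^2G(y),\quad\deg G\le2. \tag{13}
$$

There may be further variables that do not enter $q$. At fixed $z\neq0$ the quadratic part of $q$ has rank $r$.

For regular momenta $R=0$, so form (II) occurs and $\kappa,\eta$ are absent. The vector $Y'$ then runs over $p_\perp$ plus the orthogonal complement of $\hat W_3$ in $W$. We can therefore take

$$
G=y_1^2+\dots+y_{r-r_3}^2+p_\perp^2. \tag{14}
$$

## Partial *D*-operators

We now prove (b). Write $E_u=\sum u_j\partial_{u_j}$, and similarly for the other groups of variables. Put

$$c_1=2\sigma+r,\qquad c_2=2\sigma+r_3'+2,\qquad c_3=2\sigma+r_3+2,\qquad c_4=2\sigma+r_3'+1 .$$

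The ideal $I_1$ contains $q$ and its first derivatives.

In form (I) it therefore contains $u_j,z,\kappa_0$. Rule (12) for $E_u+z\partial_z+\kappa_0\partial_{\kappa_0}$ gives $c_3\in I_2$, and $c_3$ divides (5).

In form (II), $I_1$ contains $u_j$, $z\kappa_j$, $z\eta_j$, $z^2\partial G/\partial y_j$ and $z^2G$. We use the field

$$Z=z\partial_z+E_u+\tfrac12(E_\kappa+E_\eta),\qquad Z(q)=2q,\qquad\operatorname{div}Z=r_3'+1,$$

and apply the rule at most four times in succession.

*Step 1.* If $G$ and its derivatives have no common zero, they generate $1$, so $z^2\in I_1$. Otherwise move a common zero to the origin, which makes $G$ a quadratic form, and diagonalize it. Let $E$ be the Euler field in the $r$ variables other than $z$ that now enter $q$. The field $z^2E$ has coefficients in $I_1$, divergence $rz^2$ and $\lambda=2z^2$. In both cases $c_1z^2\in I_2$.

*Step 2.* The field $c_1zZ$ has coefficients in $I_2$, divergence $c_1(r_3'+2)z$ and $\lambda=2c_1z$. Hence $c_1c_2z\in I_3$.

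*Step 3.* The field $\kappa_j(2z\partial_z+E_u)-2zG\,\partial_{\eta_j}$ has divergence $(r_3+2)\kappa_j$ and $\lambda=2\kappa_j$. After multiplication by $c_1c_2$ its coefficients lie in $I_3$. Hence $c_1c_2c_3\kappa_j\in I_4$, and by symmetry $c_1c_2c_3\eta_j\in I_4$.

*Step 4.* The field $c_1c_2c_3Z$ has coefficients in $I_4$. Hence $c_1c_2c_3c_4\in I_5$. This is the polynomial (5).

For regular momenta some steps can be omitted, and each omission saves one factor and one order:

- Step 3 is never needed, and $r_3'=r_3$.
- If $p_\perp^2\ne0$, then $z^2\in I_1$ by (14), so Step 1 is not needed. If also $r_3=r$, then $\partial q/\partial z=2p_\perp^2z$, so $z\in I_1$ and Step 2 is not needed.
- If $p_\perp^2=0$ and $r_3=r$, then $q=u^2$, and the field $E_u$ alone gives $2\sigma+r\in I_2$.

This reproduces (4).

Returning to polynomials, eq. (10) has given us operators $[a_i^KB_i]$ of order at most $1+\deg B_i$, for some $K\geq1$. Expanding $(a_1+a_2+a_3)^{3K-2}=1$ gives polynomials $h_i$ with $\sum h_ia_i^K=1$. The partial operators are

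$$
D_1=\sum_{i=1}^3h_i\,\frac{B}{B_i}\,\big[a_i^KB_i\big],\qquad D_0=B(\sigma)\,(N+3\mu_0)-N(F)\,D_1. \tag{15}
$$

The second formula follows from $(N+3\mu_0)\Phi=\mu_0\Phi/U+\mu_1N(F)\Phi/F$.

For the complete operator, put $D_1^{(i)}=a_i^{-K}[a_i^KB_i]$ and $D_0^{(i)}=B_i\,(N+3\mu_0)-N(F)D_1^{(i)}$. Then

$$D_1^{(i)}(\mu_0-1,\mu_1)\,D_0^{(i)}(\mu_0,\mu_1)\,\Phi=\mu_0\mu_1B_i(\sigma)B_i(\sigma-1)\,\frac{\Phi}{UF}.$$

Multiply on the left by a power of $a_i$ to clear the denominators, and combine the three identities as in (15). This proves (b).

## The first-order problem

We now prove (a). Call a field $\zeta$ on $S$ *logarithmic* if $\zeta(q)=\lambda q$. We first show that the set $q=dq=0$ is a finite union of smooth pieces whose tangent spaces are spanned by logarithmic fields. Denominators that do not vanish at the point considered can be cleared, so we may use (13).

In form (I) the set is a linear space, and translations along it preserve $q$. In form (II) it lies in $u=0$ and has the following pieces.

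1) $z\ne0$, $\kappa=\eta=0$, $G=dG=0$. The tangent spaces are spanned by $Z$ and the translations that preserve $q$.

2) $z=\kappa\cdot\eta=0$, $(\kappa,\eta)\ne0$. If, say, $\kappa_1\ne0$, take $\kappa\cdot\eta+zG$ as a coordinate in place of $\eta_1$. This gives form (I).

3) $z=\kappa=\eta=0$, divided into the three parts $\{G\ne0\}$, $\{G=0,\ dG\ne0\}$ and $\{G=dG=0\}$. Any field $\zeta$ in $y$ with $\zeta(G)=\lambda G$ gives the logarithmic field $\zeta+\frac\lambda2(E_u+E_\kappa+E_\eta)$. Write $G_j=\partial G/\partial y_j$. The fields $G\partial_{y_j}$ and $G_j\partial_{y_l}-G_l\partial_{y_j}$, together with the translations that preserve $q$, span the tangent spaces of the three parts.

Let $H$ be the ideal of polynomials $h$ for which some field $\xi$ satisfies $\xi(U)\in(U)$ and $\xi(F)-hU\in(F)$. Eq. (3) says that $1\in H$. The ideal $H$ contains $F$ (take $\xi=0$) and every first derivative of $F$ (take $\xi=U\partial$). It also contains the polynomial $f$ of (9) for every logarithmic field $\zeta$. By the Nullstellensatz, (3) is solvable unless these polynomials have a common zero.

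A common zero with $U\ne0$ is a critical point of $F/U$ with critical value zero. This is the leading Landau singularity.

A common zero with $U=0$ lies on one of the pieces above and satisfies $N(F)=0$. At this point (11) reads $f=\zeta(N(F))$. So it is a critical point, with critical value zero, of the restriction of $N(F)$ to that piece.

The shift of the masses replaces $F$ by $F+\tau U$. It leaves $q$ and the pieces unchanged, and adds $\tau$ to both $F/U$ and $N(F)|_S$. A regular function on a smooth variety has finitely many critical values, so only finitely many $\tau$ are excluded.

Finally, the values of $(m_e^2)$ for which one of these critical values vanishes form a constructible set. It meets every line parallel to $(1,\dots,1)$ in finitely many points, so it lies on a hypersurface. This proves (a).

## Minimality

We now prove (c). Suppose that some operator maps $\Phi$ to $b_*\Phi/(U^{\epsilon_0}F^{\epsilon_1})$, where $(\epsilon_0,\epsilon_1)$ is $(1,0)$, $(0,1)$ or $(1,1)$. Put $\epsilon=\epsilon_0+\epsilon_1$. By symmetry between the chains it suffices to show that

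$$
\mu_0^{\epsilon_0}\mu_1^{\epsilon_1}\prod_{j=0}^{\epsilon-1}B_3(\sigma-j)\quad\text{divides}\quad b_*. \tag{16}
$$

*A local model.* By (13) and (14) there is a point of $S_3$ near which, in holomorphic coordinates and up to an invertible factor, $q=\varphi-u_1^2-\dots-u_\rho^2$. The data are as follows, where the operator $\hat\varphi$ is for later use.

| case | $\varphi$ | $\hat\varphi$ | $\rho$ |
|---|---|---|---|
| $r_3=r$, $p_\perp^2\ne0$ | $z^2$ | $\partial_z^2$ | $r$ |
| $r_3=r$, $p_\perp^2=0$ | $z^2$ | $\partial_z^2$ | $r-1$ |
| $r_3<r$, $p_\perp^2\ne0$ | $z^2y_1$ | $\partial_z^2\partial_{y_1}$ | $r_3$ |
| $r_3<r$, $p_\perp^2=0$ | $z^2(y_1^2+\dots+y_{r-r_3}^2)$ | $\partial_z^2\Delta_y$ | $r_3$ |

In the second row one of the $u_j$ has been renamed $z$. This is possible because $q\not\equiv0$ forces $r\ge1$. In the third row $G$ itself is the coordinate $y_1$.

We may assume $N(F)\ne0$ at this point. Otherwise $dF=0$ there, and applying $N$ to (3) gives $\xi(N(F))=1$. The flow of $\xi$ preserves $S$, and preserves $q$ up to an invertible factor. It thus moves the point to one of the same type with $N(F)\ne0$.

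Extend the coordinates off $S$. Then $F=q+Uc$ with $c$ invertible. Up to invertible factors, therefore,

$$U=t,\qquad F=\varphi-u^2-t,$$

where $t$ is one more coordinate. The invertible factors are absorbed into the operator, whose coefficients remain polynomial in $\mu$.

Set the coordinates that do not enter $U,F$ to zero. Both functions are homogeneous for suitable positive weights, so we may keep only the part of the operator that has the appropriate weight. This part has polynomial coefficients.

*Integrating out $t$ and $u$.* Take large real $\mu_0,\mu_1$ and real $z,y$ with $\varphi>0$. Integrate the identity over the region $t\ge0$, $F\ge0$. Terms that are total derivatives in $t$ or $u$ vanish, and derivatives in $z,y$ commute with the integral. Monomials odd in some $u_j$ give zero. For the others, with a multi-index $\beta$, Dirichlet's formula gives

$$
\int t^{\mu_0+j}u^{2\beta}F^{\mu_1}\,dt\,du=\Gamma(\mu_0+j+1)\,\Gamma(\mu_1+1)\prod_l\Gamma(\beta_l+\tfrac12)\;\langle\omega+j+|\beta|\rangle ,
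$$

where $\omega=\sigma+\rho/2+1$ and $\langle\omega\rangle=\varphi^\omega/\Gamma(\omega+1)$. After cancelling the common Gamma functions we obtain

$$
b_*\,\langle\omega-\epsilon\rangle=\mu_0^{\epsilon_0}\mu_1^{\epsilon_1}\sum_{l\ge0}A_l\,\langle\omega+l\rangle. \tag{17}
$$

The sum is finite, and the $A_l$ are operators in $z,y$ with coefficients polynomial in $z,y,\mu$.

*Extracting the factors.* We may keep only the part of $A_l$ that lowers the degrees in $z$ and in $y$ by those of $\varphi^{l+\epsilon}$. In the fourth row we also average over the orthogonal group in $y$. The invariant operators are spanned by the products $(y^2)^iE_y^j\Delta_y^k$, by the first fundamental theorem of invariant theory [14].

In every row, counting degrees now gives $A_l=A_l'\,\hat\varphi^{\,l+\epsilon}$. Here $A_l'$ is invariant and of degree zero, so it multiplies $\langle\omega-\epsilon\rangle$ by a polynomial in $\mu$. Direct differentiation shows that in every row

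$$\hat\varphi\,\langle\omega\rangle=\text{const}\cdot B_3(\sigma)\,\langle\omega-1\rangle .$$

Hence the $l$-th term of (17) contains the factor $B_3(\sigma+l)\cdots B_3(\sigma-\epsilon+1)$, and (16) follows. The theorem is proved. ∎

## Examples

The table lists $B$ for generic external momenta. Topologies are labelled by the lengths of their chains. One has $p_\perp=0$ in all rows but the first.

| diagram | $r$ | $r_1,r_2,r_3$ | $B(\sigma)$ | order at most |
|---|---|---|---|---|
| sunset (1,1,1) | 0 | 0,0,0 | $2\sigma+1$ | 2 |
| self-energy (2,1,1) | 1 | 0,1,1 | $(2\sigma+1)^2(2\sigma+2)$ | 4 |
| kite (2,2,1) | 1 | 1,1,1 | $2\sigma+1$ | 2 |
| planar vertex (3,2,1) | 2 | 1,2,2 | $(2\sigma+2)^2(2\sigma+3)$ | 4 |
| non-planar vertex (2,2,2) | 2 | 2,2,2 | $2\sigma+2$ | 2 |
| planar double box (3,3,1) | 3 | 2,2,3 | $(2\sigma+3)^2(2\sigma+4)$ | 4 |
| non-planar double box (3,2,2) | 3 | 2,3,3 | $(2\sigma+3)^2(2\sigma+4)$ | 4 |
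| pentabox (4,3,1) | 4 | 2,3,4 | $(2\sigma+3)(2\sigma+4)^2(2\sigma+5)$ | 4 |

The first row agrees with the polynomials computed in [6] for particular masses, and shows that they are minimal. Appendices 1 and 2 give the corresponding operators with all four kinematic parameters symbolic.

Refs. [6, 7] observed that composing partial operators gives a complete operator as simple as one found directly. For the polynomial $b$ this is not always so. By (c), any composition contains $B(\sigma)B(\sigma-1)$. For the pentabox this product contains $(2\sigma+3)^2$, whereas the minimal $b$ in (6) contains $2\sigma+3$ only once.

## Conclusions

For every 2-loop topology, the construction of $D$-operators is reduced to the first-order equation (3). The order of the operators is bounded independently of the number of lines. The Bernstein polynomials can be read off from the external momenta.

Three questions remain. We have not given $\xi$ in closed form beyond the sunset. For non-regular momenta the polynomial (5) is valid but need not be minimal. Lastly, nothing is claimed at the exceptional masses themselves, which include many cases with massless lines. Other factors can appear there, such as $1+\mu_0+2\mu_1$ in the example of [7].

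## References

[1] F.V. Tkachov, Phys. Lett. B100 (1981) 65; K.G. Chetyrkin, F.V. Tkachov, Nucl. Phys. B192 (1981) 159.

[2] F.V. Tkachov, Nucl. Instrum. Meth. A389 (1997) 309.

[3] I.N. Bernstein, Funct. Anal. Appl. 6 (1972) 273.

[4] G. Passarino, Nucl. Phys. B619 (2001) 257; A. Ferroglia et al., Nucl. Phys. B650 (2003) 162.

[5] J. Fujimoto, T. Kaneko, PoS LL2012 (2012) 047.

[6] A.A. Radionov, F.V. Tkachov, "Breaking the 2-loop barrier for generalized IBP reduction", arXiv:1912.04857.

[7] A.A. Radionov, F.V. Tkachov, "Partial D-operators for the generalized IBP reduction", arXiv:2003.07808.

[8] C. Sabbah, Compositio Math. 64 (1987) 213; A. Gyoja, J. Math. Kyoto Univ. 33 (1993) 399.

[9] T. Oaku, N. Takayama, J. Pure Appl. Algebra 139 (1999) 201.

[10] L.-H. Huang, R.-J. Huang, Y.-Q. Ma, arXiv:2412.21053.

[11] C.F. Doran, A. Harder, E. Pichon-Pharabod, P. Vanhove, arXiv:2302.14840.

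[12] R.N. Lee, arXiv:1405.5616; T. Bitoun, C. Bogner, R.P. Klausen, E. Panzer, arXiv:1712.09215.

[13] M. Saito, "On microlocal b-function", Bull. Soc. Math. France 122 (1994) 163.

[14] H. Weyl, "The Classical Groups", Princeton University Press, 1939.

## Appendix 1

The operator $T$ for the sunset with arbitrary non-zero masses.

Here we write $x_i=a_i$ for $i=1,2,3$, and

$$s=p^2,\quad M_i=m_i^2,\quad M=\sum M_ix_i,\quad\Sigma=\sum M_i,\quad\Lambda=\tfrac12(s-\Sigma),\quad\Pi=x_1x_2x_3 .$$

Then $F=UM-s\Pi$. Put $\Phi_1=\mu_1U\Phi/F$, and treat the three $x_i$ as independent for the moment. For a permutation $(i,j,k)$ of $(1,2,3)$ define

$$
K_{ij}=\tfrac12x_j\big((x_i+x_j)\partial_{x_j}-(x_i+x_k)\partial_{x_k}\big)-\tfrac12\mu_1(2x_i+x_j),\qquad L_{ij}=K_{ji}-K_{ij}.
$$

The vector field in $2K_{ij}$ annihilates $U$ and maps $\Pi$ to $(2x_i+x_j)\Pi-x_ix_jU$. Hence

$$
K_{ij}\Phi=\big(\Lambda x_ix_j-M_ix_i^2-M_kx_k(x_i+x_j)\big)\Phi_1,\qquad L_{ij}\Phi=(M_ix_i^2-M_jx_j^2)\Phi_1 .
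$$

Define first-order operators $Y_0,\dots,Y_3$ by the following four linear equations, in which $(i,j,k)$ runs over the cyclic permutations:

$$
\begin{aligned}
\Lambda Y_0-Y_1-Y_2-Y_3&=\tfrac12\Big(\sum_{l\ne l'}x_{l'}L_{ll'}-\mu_1U\Big),\\
\Lambda Y_j-M_iY_i-M_kY_k-M_iM_kY_0&=M_ix_iK_{ij}-\Lambda x_jL_{ij}+M_kx_kL_{ik}.
\end{aligned}
$$

The constant matrix on the left has the eigenvector $(1,m_2m_3,m_1m_3,m_1m_2)$ with eigenvalue $\frac12\big(s-(m_1+m_2+m_3)^2\big)$. Changing the signs of the masses gives the other three eigenvectors. So the system is uniquely solvable when $s\ne(m_1\pm m_2\pm m_3)^2$.

Apply the equations to $\Phi$ and use $F=\sum_{i\ne j}M_ix_i^2x_j-2\Lambda\Pi$. They are satisfied by $Y_0\Phi=\Pi\,\Phi_1$ and $Y_j\Phi=M_jx_j^3\,\Phi_1$, so these equalities hold by uniqueness. Therefore

$$
T=6Y_0+\sum_i\frac{Y_i}{M_i}+3\sum_{i\ne j}\frac{Y_j+x_jL_{ij}}{M_i}
$$

satisfies $T\Phi=(x_1+x_2+x_3)^3\Phi_1$.

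To restrict to $\sum x_i=1$, replace each $\partial_{x_j}$ by $\partial_{x_j}-\sum_lx_l\partial_{x_l}+2\mu_0+3\mu_1$. By homogeneity this does not change $T\Phi$, and the new derivatives are tangent to the plane.

## Appendix 2

The partial operators for the sunset, for $s\ne0$ and with $T$ from Appendix 1.

A prime denotes the action of $\partial_0$. Then

$$
\begin{aligned}
D_1={}&\partial_0^2+27\mu_1^2+\Big(4s(N+3\mu_0)-2M'\partial_0+(36\mu_1-15)s+(30-54\mu_1)M-\Sigma\Big)\circ T+Q\,T^+\circ T,\\
Q={}&M'^2+27M^2-2s(\Sigma+9M)+(1+4U)s^2,\\
D_0={}&2s(2\sigma+1)(N+3\mu_0)-N(F)\,D_1,
\end{aligned}
$$

with $b_0=2s\mu_0(2\sigma+1)$ and $b_1=2s\mu_1(2\sigma+1)$.

To verify this, use

$$
\begin{gathered}
\Pi'^2=U^2-4U^3-4\Pi+18U\Pi-27\Pi^2,\qquad\Pi''=9U-27\Pi-2,\\
2N(\Pi)=U-9\Pi,\qquad 2N(M)=M''=\Sigma-3M .
\end{gathered}
$$

The first of these is the discriminant of the cubic with roots $x_1,x_2,x_3$. They give

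$$
\begin{gathered}
F''+27F+(9s-\Sigma-24M)U=2s,\\
F'^2+27F^2+\big(4sN(F)-2M'F'+(36s-54M)F\big)U+QU^2=4sF .
\end{gathered}
$$

Call the two left sides $C_1$ and $C_2$. Using $T\Phi=\Phi_1$ and (8), one finds

$$
D_1\Phi=\mu_1\Big(C_1+4s(\mu_0+1)+(\mu_1-1)\frac{C_2}{F}\Big)\frac\Phi F=2s\mu_1(2\sigma+1)\frac\Phi F .
$$

The formula for $D_0$ follows as in (15). For equal masses the excluded values are $s/m^2=0,1,9$, which are the zeros of the kinematic prefactor in Appendix 2 of [6].
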